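\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Log}{\mathrm{Log}}

\title[Weyl's law for the fractional-logarithmic Laplacian]{The fractional-logarithmic Laplacian:\\ a direct proof of Weyl's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Weyl law of H.~Chen, R.~Chen and Hauer for the Dirichlet eigenvalues of $(-\Delta)^{s+\Log}$, the operator with symbol $|\xi|^{2s}\ln|\xi|^2$. The counting function is an integral over plane waves. After rescaling, the integrand converges pointwise to a multiple of the indicator function of the unit ball, and the law follows by bounded convergence. No Riesz means, Berezin--Li--Yau inequality, coherent-state decomposition or Tauberian argument is needed. The proof applies to every open set of finite measure, and it also shows that the spectrum is discrete.
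\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

Differentiating the fractional Laplacian with respect to its order produces nonlocal operators whose symbols are not homogeneous. At order zero one obtains the \emph{logarithmic Laplacian} of Chen and Weth \cite{CW}. At an order $0<s<1$ one obtains the \emph{fractional-logarithmic Laplacian}
\[
(-\Delta)^{s+\Log}:=\frac{d}{dt}(-\Delta)^t\Big|_{t=s},
\]
introduced by H.~Chen, R.~Chen and Hauer \cite{CCH}. Their study culminates in a Weyl law \cite[Theorem~1.6]{CCH} for the Dirichlet problem
\begin{equation}\label{eq:eigen}
\left\{
\begin{aligned}
(-\Delta)^{s+\Log}u&=\lambda u &&\text{in }\Omega,\\
u&=0 &&\text{in }\R^n\setminus\Omega
\end{aligned}
\right.
\end{equation}
on a bounded Lipschitz domain. Here we give a simpler proof of that law, which uses no result of \cite{CCH}.

We first fix the setting. Throughout, $n\ge1$, $0<s<1$, and $\Omega\subset\R^n$ is a nonempty open set of finite measure. Functions are complex-valued, and elements of $L^2(\Omega)$ are extended by zero. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^n)$, $B_r$ for the open ball of radius $r$ about the origin, $\omega_n=|B_1|$, and
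\[
\cF u(\xi)=\widehat u(\xi)=(2\pi)^{-n/2}\int_{\R^n}e^{-i\xi\cdot x}u(x)\,dx .
\]
The notation $f\sim g$ means $f/g\to1$. Let
\[
c_{n,s}:=2^{2s}\pi^{-\frac n2}s\,\frac{\Gamma(\frac{n+2s}{2})}{\Gamma(1-s)},
\qquad b_{n,s}:=\frac{d}{ds}\ln c_{n,s},
\]
and, for $z\ne0$,
\[
{\bf K}(z):=c_{n,s}\,\frac{b_{n,s}-2\ln|z|}{|z|^{n+2s}},
\qquad
{\bf k}(z):=c_{n,s}\,\frac{(-\ln|z|)_+}{|z|^{n+2s}} .
\]
The following notions are those of \cite{CCH}, with the three terms of the energy form collected into one integral.

\begin{definition}\label{def:form}
The energy space $\cH^{s+\Log}_0(\Omega)$ consists of all $u\in L^2(\Omega)$ with
\[
\iint_{\R^n\times\R^n}|u(x)-u(y)|^2\,{\bf k}(x-y)\,dx\,dy<\infty .
\]
On this space, set
\[
\cE_{s+\Log}(u,v):=\frac12\iint_{\R^n\times\R^n}
\bigl(u(x)-u(y)\bigr)\overline{\bigl(v(x)-v(y)\bigr)}\,{\bf K}(x-y)\,dx\,dy .
\]
A number $\lambda$ is an \emph{eigenvalue} of \eqref{eq:eigen} if some nonzero $u\in\cH^{s+\Log}_0(\Omega)$ satisfies $\cE_{s+\Log}(u,v)=\lambda\langle u,v\rangle$ for all $v\in\cH^{s+\Log}_0(\Omega)$.
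\end{definition}

Since ${\bf K}$ is real, the eigenvalues and their multiplicities do not change if only real-valued functions are admitted. The result to be proved reads as follows.

\begin{theorem}\label{thm:weyl}
Let $0<s<1$, and let $\Omega\subset\R^n$ be a nonempty open set of finite measure. The eigenvalues of \eqref{eq:eigen}, repeated according to multiplicity, form a nondecreasing sequence $\lambda_k^{s+\Log}(\Omega)\to+\infty$. The counting function $\cN(\Lambda):=\#\{k:\lambda_k^{s+\Log}(\Omega)\le\Lambda\}$ satisfies
\begin{equation}\label{eq:weyl-N}
\lim_{\Lambda\to+\infty}\cN(\Lambda)\,\Lambda^{-\frac n{2s}}(\ln\Lambda)^{\frac n{2s}}
=(2\pi)^{-n}s^{\frac n{2s}}\,\omega_n|\Omega|,
\end{equation}
and
\begin{equation}\label{eq:weyl-k}
\lim_{k\to\infty}\frac{\lambda_k^{s+\Log}(\Omega)}{k^{\frac{2s}n}\ln k}
=\frac2n\,(2\pi)^{2s}\bigl(\omega_n|\Omega|\bigr)^{-\frac{2s}n}.
\end{equation}
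\end{theorem}

For the Laplacian, the corresponding law is due to Weyl \cite{Weyl}, and for the fractional Laplacian to Blumenthal and Getoor \cite{BG}. The closest earlier work is the short proof of Geisinger \cite{Ge}, which treats asymptotically homogeneous symbols on open sets of finite measure and follows a strategy of Frank. It bounds the Riesz mean $\sum_k(\Lambda-\lambda_k)_+$ from above by a Berezin--Li--Yau inequality. It then bounds the same quantity from below by coherent states, Jensen's inequality and an energy estimate uniform in the momentum. Finally, a Tauberian lemma recovers $\cN$. The proof in \cite{CCH} adapts these steps to the present symbol; see \cite{LW} for the logarithmic Laplacian. Short proofs through the heat trace, such as the one in \cite[Section~4]{FH}, also depend on a Tauberian theorem.

We work with $\cN$ itself. Let $\phi_k$ be orthonormal eigenfunctions and put $\Lambda_R:=R^{2s}\ln R^2$. By Plancherel's theorem,
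\[
R^{-n}\cN(\Lambda_R)=\int_{\R^n}\ \sum_{k\le\cN(\Lambda_R)}|\widehat{\phi_k}(R\eta)|^2\,d\eta .
\]
The key observation is that the integrand has the pointwise limit
\begin{equation}\label{eq:fermi}
\lim_{R\to\infty}\ \sum_{k\le\cN(\Lambda_R)}|\widehat{\phi_k}(R\eta)|^2
=(2\pi)^{-n}|\Omega|\,\one_{B_1}(\eta),\qquad|\eta|\ne1,
\end{equation}
because a cut-off plane wave is an approximate eigenfunction. The integrand is bounded, and Markov's inequality controls its tail. So we may pass to the limit, which gives the upper and the lower asymptotic bound at once.

\begin{remark}
The individual tools are classical. The density $\sum_k|\widehat{\phi_k}|^2$ and its expression through plane waves come from the work of Berezin \cite{Be} and Li and Yau \cite{LY}; see also Laptev \cite{La}. Cut-off plane waves are the usual Weyl sequences, and Kr\"oger \cite{Kr} used them to bound sums of eigenvalues. Daoud and Hajaiej \cite{DH} apply both tools to sums of eigenvalues of \eqref{eq:eigen}. The concentration of the Fourier density on a ball was studied by Pagani \cite{Pa}, whose discussion of the Dirichlet Laplacian takes Weyl's law as known. Our contribution is to prove \eqref{eq:fermi} first and to deduce the law from it. What makes this possible is that we estimate the $L^2$-norm of the residual of a cut-off plane wave, instead of its mean energy. That norm controls a sharp spectral cutoff directly.
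\end{remark}

Section~\ref{sec:form} translates Definition~\ref{def:form} into Fourier variables. A reader who takes the Fourier symbol as the definition needs only \eqref{eq:form} and \eqref{eq:residual} from that section. Section~\ref{sec:eigen} contains the proof of Theorem~\ref{thm:weyl}.

\section{Fourier Representation of the Energy Form}\label{sec:form}

Set
\[
m(\xi):=|\xi|^{2s}\ln|\xi|^2,\qquad m(0):=0 .
\]
This function is continuous, and $-\frac1{es}\le m(\xi)\le C(1+|\xi|^2)$. We use the classical identity that fixes the normalization of the fractional Laplacian,
\begin{equation}\label{eq:classical}
c_{n,t}\int_{\R^n}\frac{1-\cos(\xi\cdot z)}{|z|^{n+2t}}\,dz=|\xi|^{2t},
\qquad 0<t<1,\ \xi\in\R^n;
\end{equation}
see \cite[Section~3]{DPV} and, for the value of the constant, \cite[Lemma~3.1]{FLS}. The next proposition is the quadratic-form version of the symbol formula in \cite[Theorem~1.1]{CCH}.

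\begin{proposition}\label{prop:form}
A function $u\in L^2(\Omega)$ lies in $\cH^{s+\Log}_0(\Omega)$ if and only if $\int_{\R^n}m|\widehat u|^2\,d\xi<\infty$. For $u,v\in\cH^{s+\Log}_0(\Omega)$,
\begin{equation}\label{eq:form}
\cE_{s+\Log}(u,v)=\int_{\R^n}m(\xi)\,\widehat u(\xi)\,\overline{\widehat v(\xi)}\,d\xi .
\end{equation}
\end{proposition}

\begin{proof}
Differentiate \eqref{eq:classical} at $t=s$. This may be done under the integral sign, since $0\le1-\cos(\xi\cdot z)\le C_\xi\min\{|z|^2,1\}$. The result is
\[
\int_{\R^n}\bigl(1-\cos(\xi\cdot z)\bigr){\bf K}(z)\,dz=m(\xi).
\]
For $u\in L^2(\Omega)$, Plancherel's theorem gives
\[
D(z):=\tfrac12\|u(\cdot+z)-u\|^2
=\int_{\R^n}\bigl(1-\cos(\xi\cdot z)\bigr)|\widehat u(\xi)|^2\,d\xi\le2\|u\|^2 .
\]
On the ball $|z|<e^{-|b_{n,s}|-1}$ we have ${\bf k}\le{\bf K}\le3{\bf k}$, and outside it both kernels are integrable. As $D$ is bounded, it follows that $\int D\,{\bf K}_-<\infty$, and that $\int D\,{\bf k}<\infty$ if and only if $\int D\,{\bf K}_+<\infty$. Tonelli's theorem, applied separately to the positive and negative parts ${\bf K}_\pm$, yields
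\[
\int_{\R^n}D(z)\,{\bf K}(z)\,dz=\int_{\R^n}m|\widehat u|^2\,d\xi
\quad\text{in }(-\infty,+\infty].
\]
This proves the first claim and \eqref{eq:form} for $v=u$. Polarization gives the general case.
\end{proof}

By Proposition~\ref{prop:form}, the form $\cE_{s+\Log}$ is bounded below. It is closed, because the Fourier transform identifies its domain with a closed subspace of $L^2\bigl(\R^n,(1+\frac1{es}+m)\,d\xi\bigr)$. Its domain contains $C_c^\infty(\Omega)$, so it is densely defined in $L^2(\Omega)$. The representation theorem \cite[Chapter~VI, \S2.1]{Ka} therefore provides a self-adjoint operator $H$ in $L^2(\Omega)$, bounded below, with the following property: $u\in\operatorname{Dom}H$ and $Hu=f$ if and only if
\[
u\in\cH^{s+\Log}_0(\Omega)\quad\text{and}\quad
\cE_{s+\Log}(u,v)=\langle f,v\rangle\ \text{ for all }v\in\cH^{s+\Log}_0(\Omega).
\]
In particular, the eigenvalues of \eqref{eq:eigen} are those of $H$. If $u\in C_c^\infty(\Omega)$, then \eqref{eq:form} shows that $u\in\operatorname{Dom}H$ and $Hu=\one_\Omega\,\cF^{-1}(m\widehat u)$. Dropping the factor $\one_\Omega$, we obtain
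\begin{equation}\label{eq:residual}
\|(H-\mu)u\|\le\|(m-\mu)\widehat u\|
\qquad\text{for all }u\in C_c^\infty(\Omega),\ \mu\in\R .
\end{equation}

\section{The Dirichlet eigenvalue problem}\label{sec:eigen}

For $R>1$ and $\xi\in\R^n$, let
\[
\Lambda_R=R^{2s}\ln R^2,\qquad
P_R:=\one_{(-\infty,\Lambda_R]}(H),\qquad
e_\xi(x):=\one_\Omega(x)\,e^{i\xi\cdot x}.
\]
Thus $P_R$ is a spectral projection of $H$, and $\|P_Re_\xi\|^2\le\|e_\xi\|^2=|\Omega|$.

The first lemma is the limit \eqref{eq:fermi}, in a form that does not presuppose discreteness of the spectrum.

\begin{lemma}\label{lem:limit}
If $|\eta|\ne1$, then $\|P_Re_{R\eta}\|^2\to|\Omega|\,\one_{B_1}(\eta)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Put $\theta:=|\eta|^{2s}$ and $\chi:=\one_{B_1}(\eta)$, and fix $g\in C_c^\infty(\Omega)$. The function $u_R:=g\,e_{R\eta}$ has Fourier transform $\widehat g(\cdot-R\eta)$, so \eqref{eq:residual} gives
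\begin{equation}\label{eq:quasimode}
\Bigl\|\Bigl(\frac H{\Lambda_R}-\theta\Bigr)u_R\Bigr\|^2
\le\int_{\R^n}\Bigl|\frac{m(R\eta+\zeta)}{\Lambda_R}-\theta\Bigr|^2|\widehat g(\zeta)|^2\,d\zeta .
\end{equation}
Here
\[
\frac{m(R\eta+\zeta)}{\Lambda_R}=|\eta+\zeta/R|^{2s}+\frac{m(\eta+\zeta/R)}{\ln R^2}
\]
tends to $\theta$, and its modulus is at most $C_\eta(1+|\zeta|^2)$ for $R\ge e$. Since $\widehat g$ is a Schwartz function, the right-hand side of \eqref{eq:quasimode} tends to $0$ by dominated convergence.

For every $t\in\R$,
\[
\bigl|\one_{(-\infty,1]}(t)-\chi\bigr|\le\frac{|t-\theta|}{|1-\theta|},
\]
because the left-hand side vanishes unless $1$ lies between $t$ and $\theta$. Applying this to $H/\Lambda_R$ by the spectral theorem, we get $\|(P_R-\chi)u_R\|\to0$. The operator $P_R-\chi$ has norm at most $1$, and $\|e_{R\eta}-u_R\|=\|\one_\Omega-g\|$ for every $R$. Hence
\[
\limsup_{R\to\infty}\|(P_R-\chi)e_{R\eta}\|\le\|\one_\Omega-g\| .
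\]
As $C_c^\infty(\Omega)$ is dense in $L^2(\Omega)$, this limit superior is $0$. Therefore $\|P_Re_{R\eta}\|\to\chi\,|\Omega|^{1/2}$.
\end{proof}

The second lemma compares the rank of $P_R$ with the integral of the same quantity over a fixed ball.

\begin{lemma}\label{lem:count}
Let $M>2^{1/(2s)}$, and let $R>1$ satisfy $\Lambda_R\ge\frac1{es}$. Then $P_R$ has finite rank, and
\begin{equation}\label{eq:count}
\bigl(1-2M^{-2s}\bigr)\operatorname{rank}P_R
\le\frac{R^n}{(2\pi)^n}\int_{B_M}\|P_Re_{R\eta}\|^2\,d\eta
\le\operatorname{rank}P_R .
\end{equation}
\end{lemma}

\begin{proof}
Let $(u_j)$ be an orthonormal basis, finite or countable, of the range of $P_R$. Each $u_j$ lies in $\operatorname{Dom}H$, since $H$ is bounded below. We have $m\ge-\Lambda_R$ everywhere and $m\ge M^{2s}\Lambda_R$ outside $B_{MR}$. So \eqref{eq:form} gives
\[
\Lambda_R\ge\langle Hu_j,u_j\rangle=\int_{\R^n}m|\widehat{u_j}|^2\,d\xi
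\ge M^{2s}\Lambda_R\int_{\R^n\setminus B_{MR}}|\widehat{u_j}|^2\,d\xi-\Lambda_R .
\]
Since $\|\widehat{u_j}\|=1$, it follows that
\[
1-2M^{-2s}\le\int_{B_{MR}}|\widehat{u_j}(\xi)|^2\,d\xi\le1 .
\]
Now sum over $j$, use Parseval's identity
\[
\sum_j|\widehat{u_j}(\xi)|^2=(2\pi)^{-n}\sum_j|\langle u_j,e_\xi\rangle|^2=(2\pi)^{-n}\|P_Re_\xi\|^2,
\]
and substitute $\xi=R\eta$. This gives \eqref{eq:count} in $[0,+\infty]$. The middle term is finite, so the rank is finite too.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:weyl}]
By Lemma~\ref{lem:count}, $P_R$ has finite rank for all large $R$. As $L^2(\Omega)$ is infinite-dimensional, the spectrum of $H$ is a sequence of eigenvalues of finite multiplicity tending to $+\infty$, and $\cN(\Lambda_R)=\operatorname{rank}P_R$.

Set $A:=(2\pi)^{-n}\omega_n|\Omega|$ and fix $M>2^{1/(2s)}$. By Lemma~\ref{lem:limit} and bounded convergence, the integral in \eqref{eq:count} tends to $\omega_n|\Omega|$. Thus
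\[
A\le\liminf_{R\to\infty}\frac{\cN(\Lambda_R)}{R^n}
\le\limsup_{R\to\infty}\frac{\cN(\Lambda_R)}{R^n}\le\frac A{1-2M^{-2s}} .
\]
Letting $M\to\infty$, we conclude that
\begin{equation}\label{eq:weyl-R}
\cN(\Lambda_R)\sim A\,R^n\qquad\text{as }R\to\infty .
\end{equation}

It remains to change variables. The map $R\mapsto\Lambda_R$ is an increasing bijection from $(1,\infty)$ onto $(0,\infty)$, and $\ln\Lambda_R\sim s\ln R^2$. Hence $R^{2s}\sim s\Lambda_R/\ln\Lambda_R$, which turns \eqref{eq:weyl-R} into \eqref{eq:weyl-N}.

For large $k$, write $\lambda_k^{s+\Log}(\Omega)=\Lambda_{R_k}$. Then $R_k\to\infty$ and
\[
\cN(\Lambda_{R_k-1})<k\le\cN(\Lambda_{R_k}),
\]
so $k\sim A R_k^n$ by \eqref{eq:weyl-R}. Consequently,
\[
\lambda_k^{s+\Log}(\Omega)=R_k^{2s}\ln R_k^2\sim\Bigl(\frac kA\Bigr)^{\frac{2s}n}\,\frac2n\ln k ,
\]
which is \eqref{eq:weyl-k}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} F.~A. Berezin, \emph{Covariant and contravariant symbols of operators}, Math. USSR-Izv. \textbf{6} (1972), 1117--1151.

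\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor, \emph{The asymptotic distribution of the eigenvalues for a class of Markov operators}, Pacific J. Math. \textbf{9} (1959), 399--408.

\bibitem{CCH} H. Chen, R. Chen and D. Hauer, \emph{The fractional-logarithmic Laplacian: fundamental properties and eigenvalues}, arXiv:2602.06581 (2026).

\bibitem{CW} H. Chen and T. Weth, \emph{The Dirichlet problem for the logarithmic Laplacian}, Comm. Partial Differential Equations \textbf{44} (2019), 1100--1139.

\bibitem{DH} M. Daoud and H. Hajaiej, \emph{Lower and upper bounds for sums of eigenvalues of the fractional-logarithmic Laplacian}, arXiv:2603.14250 (2026).

\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

\bibitem{FH} R.~L. Frank and B. Helffer, \emph{Pleijel's theorem for a class of degenerate elliptic operators}, arXiv:2606.04951 (2026).

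\bibitem{FLS} R.~L. Frank, E.~H. Lieb and R. Seiringer, \emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. \textbf{21} (2008), 925--950.

\bibitem{Ge} L. Geisinger, \emph{A short proof of Weyl's law for fractional differential operators}, J. Math. Phys. \textbf{55} (2014), 011504.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{Kr} P. Kr\"oger, \emph{Estimates for sums of eigenvalues of the Laplacian}, J. Funct. Anal. \textbf{126} (1994), 217--227.

\bibitem{La} A. Laptev, \emph{Dirichlet and Neumann eigenvalue problems on domains in Euclidean spaces}, J. Funct. Anal. \textbf{151} (1997), 531--545.

\bibitem{LW} A. Laptev and T. Weth, \emph{Spectral properties of the logarithmic Laplacian}, Anal. Math. Phys. \textbf{11} (2021), Paper No.~133.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the Schr\"odinger equation and the eigenvalue problem}, Comm. Math. Phys. \textbf{88} (1983), 309--318.

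\bibitem{Pa} K. Pagani, \emph{Measure concentration on Fermi balls}, arXiv:1406.6958 (2014).

\bibitem{Weyl} H. Weyl, \emph{Das asymptotische Verteilungsgesetz der Eigenwerte linearer partieller Differentialgleichungen}, Math. Ann. \textbf{71} (1912), 441--479.

\end{thebibliography}

\end{document}
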